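\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[text={16cm,22cm}, centering]{geometry}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Zen}{\mathcal Z}
\newcommand{\di}{\,\mathrm d}
\newcommand{\StepP}[1]{\medskip\noindent\textsc{Proof of #1.}}
\newcommand{\StepG}[1]{\medskip\noindent\textsc{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
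\newtheorem{problem}[theorem]{Problem}

\newenvironment{equilist}{\begin{enumerate}[label={\rm(\alph*)}, ref={\rm(\alph*)}, left=.7em]}{\end{enumerate}}
\newenvironment{statlist}{\begin{enumerate}[label={\bf(\Alph*)}, ref={\rm(\Alph*)}, left=0em]}{\end{enumerate}}

\begin{document}

\title[Commutativity with fractional iterates]{A short proof of the criteria for commutativity with fractional iterates in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk found six conditions, each of which forces a non-elliptic univalent self-map $\varphi$ of the unit disc commuting with the element $\psi_1$ of a continuous one-parameter semigroup $(\psi_t)$ to commute with the whole semigroup. We give a short proof of their theorem, based on the Koenigs function, the Schwarz Lemma and the Poisson integral. The proof uses neither petals nor pre-models, and it treats repelling and super-repelling fixed points together. It also shows that the fixed point in the isogonality condition need not be regular.
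\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A self-map of the unit disc $\D$ that commutes with another one commutes with all its natural iterates. This note deals with the corresponding question for fractional iterates. For a univalent self-map $\varphi$ of $\D$, let $\Zen(\varphi)$ be the set of univalent self-maps of $\D$ commuting with~$\varphi$.

\begin{problem}\label{PB}
Let $(\psi_t)$ be a continuous one-parameter semigroup in $\D$ with $\id_\D\neq\psi_1\in\Zen(\varphi)$. Which properties of $\varphi$ and $\psi_1$ guarantee that $(\psi_t)\subset\Zen(\varphi)$?
\end{problem}

The elliptic case is implicit in the work of Cowen~\cite{Cowen-comm}, and the case in which $\varphi$ also belongs to a semigroup was studied by Elin, Levenshtein, Reich and Shoikhet~\cite{ELRS}. For non-elliptic $\varphi$, Contreras, D\'{\i}az-Madrigal and Gumenyuk showed that some extra hypothesis is needed \cite[Example~3.1]{CDG}, and they gave the following answer. The terminology is recalled in Section~\ref{S_prelim}.

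\begin{theorem}[{cf. \cite[Theorem~1.2]{CDG}}]\label{TH_main}
Let $\varphi$ be a non-elliptic univalent self-map of $\D$, and let $(\psi_t)$ be a continuous one-parameter semigroup in $\D$ with $\id_\D\neq\psi_1\in\Zen(\varphi)$. Write $\tau$ for the Denjoy\,--\,Wolff point of $\psi_1$. Each of the following conditions implies that $\psi_t\in\Zen(\varphi)$ for every $t>0$:
\begin{equilist}
\item\label{IT_affine} $\varphi$ is affine with respect to $\psi_1$;
\item\label{IT_type} $\psi_1$ is hyperbolic, or it is parabolic of zero hyperbolic step;
\item\label{IT_irr} $\psi_r\in\Zen(\varphi)$ for some irrational $r>0$;
\item\label{IT_limit} the quotient $R(z):=\big(\varphi(z)-z\big)/\big(\psi_1(z)-z\big)$ has an unrestricted limit at $\tau$;
\item\label{IT_iso} $\varphi$ is isogonal at some boundary fixed point $\sigma\neq\tau$ of $\psi_1$;
\item\label{IT_fix} some $\sigma\neq\tau$ is a boundary fixed point of both $\varphi$ and $\psi_1$.
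\end{equilist}
\end{theorem}

This is slightly more than is stated in \cite{CDG}, where the point $\sigma$ in \ref{IT_iso} is required to be repelling. By Behan's Theorem~\cite{Behan}, which our proof does not use, $\tau$ is also the Denjoy\,--\,Wolff point of $\varphi$ unless both maps are hyperbolic automorphisms, a case covered by~\ref{IT_type}.

The difficulty lies in \ref{IT_limit}\,--\,\ref{IT_fix}. In \cite{CDG}, condition \ref{IT_limit} is treated by means of a convergence theorem for $R$ along orbits, which relies on Pommerenke's construction of the Koenigs function~\cite{Pom79}. Condition \ref{IT_iso} is treated with petals, pre-models and Ostrowski's geometric description of isogonality. For \ref{IT_fix}, petals are used when $\sigma$ is repelling, and a different argument, with two subcases, when it is super-repelling. The later papers \cite{CDG-I,CDG-II} study commutativity without univalence, but we are not aware of another proof of the theorem.

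Our argument runs as follows. Let $H$ be the Koenigs function of $(\psi_t)$. In the only non-trivial case,
$$
 \Im H\circ\varphi-\Im H=U\big(e^{2\pi iH}\big)
$$
for a bounded harmonic function $U\ge0$ in $\D$, and we have to prove that $U$ is constant. The map $e^{2\pi iH}$ turns any segment ending at $\sigma$ into an infinite spiral, and $U$ is controlled by its limiting values on such a spiral. These values can be read off because $\Im H$ is, near $\sigma$, asymptotically an affine function of the angle of approach. This settles \ref{IT_iso} and \ref{IT_fix} in a few lines each. For \ref{IT_limit}, we use that $R(z)$ is a cross-ratio of $\varphi(z)$, $\psi_1(z)$, $z$ and $\infty$, so that it survives a M\"obius change of variable.

The method also recovers the stronger conclusion obtained under condition \ref{IT_fix} in \cite[Theorem~1.4]{CDG}.

\begin{corollary}\label{CR_fix}
If condition \ref{IT_fix} of Theorem~\ref{TH_main} holds and $\varphi$ is not a hyperbolic automorphism, then $\varphi=\psi_{t_0}$ for some $t_0>0$.
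\end{corollary}

\begin{remark}
Several ingredients are borrowed, although we prove them here. The reduction to translations and the treatment of \ref{IT_affine}\,--\,\ref{IT_irr} follow \cite{CDG}. The lifted map of Section~\ref{S_lift} and its projection to the punctured disc come from \cite{CDG-Centralizer}, and the strip case of Lemma~\ref{LM_lift} is a result of Heins~\cite{Heins}. A spiral appears in the super-repelling case of \cite[Section~6]{CDG}, the closest precedent for our argument. Rescaling along an orbit goes back to \cite{Pom79}. The facts collected in Lemma~\ref{LM_boundary} are known: see \cite{Gum} and \cite[Section~13.6]{BCD} for boundary fixed points, \cite[Theorem~3]{Pom79} for the Denjoy\,--\,Wolff point, and \cite[Theorem~3.9]{BCD-measures} for the monotonicity of the boundary values of $\Im H$. What is new here is the single argument for \ref{IT_iso} and \ref{IT_fix} at all fixed points, and the cross-ratio argument for~\ref{IT_limit}.
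\end{remark}

The note is organized as follows. Section~\ref{S_prelim} fixes the terminology and lists the results we quote. Sections~\ref{S_lift} and~\ref{S_boundary} contain four lemmas. Theorem~\ref{TH_main} is proved in Section~\ref{S_proof}, and Corollary~\ref{CR_fix} in Section~\ref{S_corollary}.

\section{Notation and preliminaries}\label{S_prelim}

We write $\UH$ for the upper half-plane, and for $z\in\UH$ we take $\arg z\in(0,\pi)$. General references for this section are \cite{Abate,BCD}.

\subsection{Holomorphic self-maps of the unit disc}\label{SS_maps}
A holomorphic self-map of $\D$ is \textsl{non-elliptic} if it has no fixed point in $\D$. Its iterates then converge to its \textsl{Denjoy\,--\,Wolff point} $\tau\in\partial\D$, and by Wolff's Lemma it maps each horodisc at $\tau$ into itself. The map is \textsl{hyperbolic} or \textsl{parabolic} according as its angular derivative at $\tau$ is less than or equal to one. It is of \textsl{zero hyperbolic step} if the hyperbolic distance between consecutive points of an orbit tends to zero, and of \textsl{positive hyperbolic step} otherwise.

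A point $\sigma\in\partial\D$ is a \textsl{boundary fixed point} if the angular limit at $\sigma$ equals $\sigma$. Such a point $\sigma\neq\tau$ is \textsl{repelling} if the angular derivative there is finite, and \textsl{super-repelling} otherwise.

A univalent self-map $\varphi$ is \textsl{isogonal} at $\sigma\in\partial\D$ if it has an angular limit $\sigma'\in\overline\D$ at $\sigma$ and $\arg\big((\varphi(z)-\sigma')/(z-\sigma)\big)$ has an angular limit at $\sigma$, modulo $2\pi$.

\begin{remark}\label{RM_orth}
If, in addition, $\sigma'\in\partial\D$, then $\varphi$ maps curves tending to $\sigma$ orthogonally to $\partial\D$ onto curves tending to $\sigma'$ orthogonally to $\partial\D$. Indeed, let $\beta$ be the angular limit of $\arg\big((1-\overline{\sigma'}\varphi(z))/(1-\overline\sigma z)\big)$. The numerator has positive real part. Letting $z\to\sigma$ with $\arg(1-\overline\sigma z)=\theta$, we get $\cos(\beta+\theta)\ge0$ for all $|\theta|<\pi/2$. Hence $\beta=0$ modulo $2\pi$.
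\end{remark}

\subsection{One-parameter semigroups}
A \textsl{continuous one-parameter semigroup} is a family $(\psi_t)_{t\ge0}$ of holomorphic self-maps of $\D$, depending continuously on $t$, with $\psi_0=\id_\D$ and $\psi_{s+t}=\psi_s\circ\psi_t$. We quote the following basic fact, see \cite{Cowen} and \cite[Theorems~8.3.1 and~9.3.5]{BCD}.

\begin{theorem}\label{TH_model}
Suppose that $\psi_1$ is non-elliptic. Then all $\psi_t$, $t>0$, are non-elliptic with the same Denjoy\,--\,Wolff point, and there is a univalent function $H:\D\to\C$ with the following properties. First,
\begin{equation}\label{EQ_Abel}
 H\circ\psi_t=H+t\qquad\text{for all } t\ge0 .
\end{equation}
Second, if $\Omega:=H(\D)$, then the increasing union $S:=\bigcup_{n\in\N}(\Omega-n)$ is a horizontal strip if $\psi_1$ is hyperbolic, a horizontal half-plane if $\psi_1$ is parabolic of positive hyperbolic step, and $\C$ if $\psi_1$ is parabolic of zero hyperbolic step.
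\end{theorem}

Up to an additive constant, $H$ is the \textsl{Koenigs function} of $(\psi_t)$ and of $\psi_1$. A univalent self-map $\varphi$ commuting with $\psi_1$ is \textsl{affine with respect to} $\psi_1$ if $H\circ\varphi\circ H^{-1}$ is an affine map.

\subsection{Harmonic functions}
We need two classical theorems, see \cite[Chapter~I]{Garnett}. By Fatou's Theorem, a bounded harmonic function in $\D$ has radial limits almost everywhere and is their Poisson integral. By Herglotz's Theorem, a harmonic function $V\ge0$ in $\UH$ has the form
\begin{equation}\label{EQ_Herglotz}
 V(z)=\kappa\Im z+\frac1\pi\int_\R\frac{\Im z}{|z-x|^2}\di\mu(x),
\end{equation}
where $\kappa\ge0$ and the positive measure $\mu$ is the limit of $V(x+iy)\di x$, as $y\to0^+$, in the sense of distributions.

\section{Commutativity in the Koenigs coordinate}\label{S_lift}

From now on, $\varphi$ and $(\psi_t)$ are as in Theorem~\ref{TH_main}. The map $\psi_1$ is non-elliptic, since otherwise its unique fixed point in $\D$ would be fixed by $\varphi$. Let $H$, $\Omega$ and $S$ be given by Theorem~\ref{TH_model}, and put
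$$
 g:=H\circ\varphi\circ H^{-1}:\Omega\to\Omega .
$$
If $g(w)=w+c$, then $H\circ\varphi\circ\psi_t=H+t+c=H\circ\psi_t\circ\varphi$, so $\varphi$ commutes with every $\psi_t$. \emph{It therefore suffices to show that $g$ is a translation.}

\begin{lemma}\label{LM_lift}
The map $g$ extends to a univalent self-map of $S$ such that
\begin{equation}\label{EQ_period}
 g(w+1)=g(w)+1\qquad\text{for all } w\in S.
\end{equation}
If $g$ is affine, or if $S$ is not a half-plane, then $g$ is a translation.
\end{lemma}

\begin{proof}
On $\Omega$, identity \eqref{EQ_period} is a restatement of $\varphi\circ\psi_1=\psi_1\circ\varphi$. Hence the univalent self-maps $w\mapsto g(w+n)-n$ of the domains $\Omega-n$ extend one another, and they define the required extension. By \eqref{EQ_period}, an affine $g$ is a translation. This covers the case $S=\C$, because univalent entire functions are affine.

Let $S$ be a strip, and let $w$ lie on its midline. The density $\lambda$ of the hyperbolic metric of $S$ attains its minimum on the midline, so $|g'(w)|\le\lambda(w)/\lambda(g(w))\le1$ by the Schwarz\,--\,Pick Lemma. But $\int_0^1g'(w+s)\di s=1$ by \eqref{EQ_period}. Thus $g'=1$ on the midline, and hence in $S$.
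\end{proof}

When $S$ is a half-plane, we may assume that $S=\UH$. To achieve this, add a constant to $H$ and, if necessary, replace each map $F\in\{\varphi,\psi_t,H\}$ by $z\mapsto\overline{F(\bar z)}$. This affects neither the hypotheses nor the conclusion of Theorem~\ref{TH_main}.

\begin{lemma}\label{LM_U}
If $S=\UH$, then there is a bounded harmonic function $U\ge0$ in $\D$ such that
\begin{equation}\label{EQ_U}
 \Im\big(g(w)-w\big)=U\big(e^{2\pi iw}\big)\qquad\text{for all } w\in\UH .
\end{equation}
In particular, if $U$ is constant, then $g$ is a translation.
\end{lemma}

\begin{proof}
Since $g$ is injective and satisfies \eqref{EQ_period}, the formula $f(e^{2\pi iw}):=e^{2\pi ig(w)}$ defines a univalent self-map $f$ of $\D\setminus\{0\}$. Being bounded, $f$ extends holomorphically to $\D$. By \eqref{EQ_period}, the image of a circle centred at $0$ winds once around $0$, so $f$ has a simple zero at the origin. The Schwarz Lemma and Koebe's growth estimate give $|f'(0)|/4\le|f(\zeta)/\zeta|\le1$ in $\D$. Hence $U(\zeta):=-\frac1{2\pi}\log|f(\zeta)/\zeta|$ has the stated properties.
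\end{proof}

The next lemma is a maximum principle in which a spiral takes the place of the boundary.

\begin{lemma}\label{LM_spiral}
Let $U$ be a bounded harmonic function in $\D$, and let $w:(0,1]\to\UH$ be a curve with $\Re w(r)\to-\infty$ and $\Im w(r)\to y_0\in[0,+\infty)$ as $r\to0^+$. Then
$$
 \liminf_{r\to0^+}U\big(e^{2\pi iw(r)}\big)\,\le\,U(\zeta)\,\le\,\limsup_{r\to0^+}U\big(e^{2\pi iw(r)}\big)
 \qquad\text{whenever } |\zeta|<\rho:=e^{-2\pi y_0}.
$$
\end{lemma}

\begin{proof}
In the disc $|\zeta|<\rho$, the function $U$ is the Poisson integral of its values on the circle $|\zeta|=\rho$. If $\rho=1$, these values are understood as radial limits, which exist almost everywhere. Given $x\in\R$, there are $r_n\to0$ with $\Re w(r_n)=x-n$ for all large $n$. The points $e^{2\pi iw(r_n)}$ tend to $\rho e^{2\pi ix}$ and have the same argument as this point. Hence the value of $U$ at $\rho e^{2\pi ix}$, whenever it exists, lies between the two bounds in the statement.
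\end{proof}

\section{Boundary behaviour of the Koenigs function}\label{S_boundary}

Fix $\sigma\in\partial\D\setminus\{\tau\}$ and a M\"obius map $T$ of $\D$ onto $\UH$ with $T(\tau)=\infty$ and $T(\sigma)=0$. Put
$$
 \Phi:=T\circ\varphi\circ T^{-1},\qquad \Psi_t:=T\circ\psi_t\circ T^{-1},\qquad h:=H\circ T^{-1},\qquad V:=\Im h .
$$
Wolff's Lemma says that $\Im\Psi_t(z)\ge\Im z$. Differentiating $\Psi_t(z)=h^{-1}(h(z)+t)$ at $t=0$, we obtain $\Im(1/h')\ge0$, which is the Berkson\,--\,Porta condition~\cite{BP}. By the Cauchy\,--\,Riemann equations, with $z=x+iy$,
\begin{equation}\label{EQ_monotone}
 \frac{\partial V}{\partial x}=-\frac{\partial\Re h}{\partial y}=\Im h'\le0\qquad\text{in }\UH .
\end{equation}

\begin{lemma}\label{LM_boundary}
Suppose that $S=\UH$. The following statements hold.
\begin{statlist}
\item\label{IT_finite} For each $x_0\in\R$ there are $a,m\ge0$ such that
$$
 V(z)=a+m\arg(z-x_0)+o(1)\qquad\text{as $z\to x_0$ unrestrictedly in $\UH$.}
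$$
\item\label{IT_infty} If $z\to\infty$ and $\arg z\to\pi/2$, then $V(z)\to+\infty$.
\item\label{IT_Re} If $\sigma$ is a boundary fixed point of $\psi_1$, then $\Re h(z)\to-\infty$ as $z\to0$.
\end{statlist}
\end{lemma}

\begin{proof}
The function $V$ is positive, so it has the form \eqref{EQ_Herglotz}. By \eqref{EQ_monotone}, the distributional derivative of $\mu$ is non-positive. Thus $\di\mu=v(x)\di x$ for a non-increasing function $v:\R\to[0,+\infty)$.

\StepP{\ref{IT_finite}} Put $a:=v(x_0^+)$ and $m:=\big(v(x_0^-)-v(x_0^+)\big)/\pi$. Then $a+m\arg(z-x_0)$ is the Poisson integral of the step function equal to $v(x_0^-)$ to the left of $x_0$ and to $v(x_0^+)$ to the right. The difference between $v$ and this step function tends to $0$ at $x_0$, and hence so does its Poisson integral.

\StepP{\ref{IT_infty}} Since $S=\UH$, the function $V$ is unbounded. Therefore $\kappa>0$ or $v$ is unbounded. The claim follows because, by the monotonicity of $v$,
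$$
 V(z)\ge\kappa\Im z+\frac{v(x)}{\pi}\arg(z-x)\qquad\text{for every } x\in\R .
$$

\StepP{\ref{IT_Re}} Let $L:=\limsup_{z\to0}\Re h(z)$, and fix $y>0$. By \eqref{EQ_monotone}, we have $\Re h(z)\le\Re h(\Re z+iy)$ when $\Im z<y$. Hence $L\le\Re h(iy)<+\infty$, and so
$$
 \Re h\big(\Psi_1(iy)\big)=\Re h(iy)+1\ge L+1 .
$$
Since $\Psi_1(iy)\to0$ as $y\to0^+$, we get $L\ge L+1$. Thus $L=-\infty$.
\end{proof}

\section{Proof of Theorem \ref{TH_main}}\label{S_proof}

Recall that we have to show that $g$ is a translation. Under \ref{IT_affine} or \ref{IT_type}, this is Lemma~\ref{LM_lift}. Under \ref{IT_irr}, the function $g(w)-w$ has period $r$ in $\Omega$, and hence in $S$. It also has period $1$, and $\Z+r\Z$ is dense in $\R$, so it is constant. For the remaining conditions, Lemma~\ref{LM_lift} allows us to assume that $S=\UH$.

\StepG{Condition \ref{IT_limit}} Fix $w_0\in\Omega$. Let $M_n$ be the M\"obius map of $\D$ onto $\UH$ for which
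$$
 K_n(w):=M_n\big(H^{-1}(w+n)\big)
$$
satisfies $K_n(w_0)=w_0$ and $K_n'(w_0)>0$. Since $K_n$ maps $\Omega-n\subset\UH$ conformally onto $\UH$, the Schwarz Lemma applied to $K_n^{-1}$ gives $K_n'(w_0)\ge1$. The domains $\Omega-n$ exhaust $\UH$, so every limit of the normal family $(K_n)$ is a self-map of $\UH$ fixing $w_0$ with derivative at least $1$ there. By the Schwarz Lemma again, $K_n\to\id_\UH$. The points $p_n:=M_n(\infty)$ lie in the lower half-plane, and along a subsequence they tend to some $p\in(\C\cup\{\infty\})\setminus\UH$.

Let $w\in\Omega$ and $z_n:=H^{-1}(w+n)=\psi_n(H^{-1}(w))$, so that $z_n\to\tau$. The map $M_n$ sends $z_n$, $\psi_1(z_n)$, $\varphi(z_n)$, $\infty$ to $K_n(w)$, $K_n(w+1)$, $K_n(g(w))$, $p_n$, respectively. By the invariance of the cross-ratio,
$$
 R(z_n)=\frac{K_n(g(w))-K_n(w)}{K_n(w+1)-K_n(w)}\cdot\frac{K_n(w+1)-p_n}{K_n(g(w))-p_n}.
$$
Therefore the limit $c$ of $R$ at $\tau$ is finite, and
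$$
 c=\big(g(w)-w\big)\,\frac{w+1-p}{g(w)-p}\qquad\text{for all } w\in\Omega,
$$
where the fraction is read as $1$ if $p=\infty$. Replace $w$ by $w+j$, with $j\in\N$, and let $j\to+\infty$. By \eqref{EQ_period}, the first factor does not change and the fraction tends to $1$. Thus $g(w)=w+c$.

\StepG{Conditions \ref{IT_iso} and \ref{IT_fix}} We use the notation of Section~\ref{S_boundary}. Since $h\circ\Phi=g\circ h$, identity \eqref{EQ_U} becomes
\begin{equation}\label{EQ_key}
 U\big(e^{2\pi ih(z)}\big)=V(\Phi(z))-V(z),\qquad z\in\UH .
\end{equation}
Let $a$ and $m$ be given by Lemma~\ref{LM_boundary}\,\ref{IT_finite} for $x_0=0$. Under either condition, $\sigma$ is a boundary fixed point of $\psi_1$. Hence, for each $\theta\in(0,\pi)$,
$$
 \Re h(re^{i\theta})\to-\infty\quad\text{and}\quad V(re^{i\theta})\to a+m\theta\qquad\text{as } r\to0^+,
$$
and Lemma~\ref{LM_spiral} applies to the curve $w(r):=h(re^{i\theta})$.

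Suppose that \ref{IT_fix} holds. Then $\Phi(re^{i\theta})\to0$, so $\limsup_{r\to0^+}V(\Phi(re^{i\theta}))\le a+m\pi$ by Lemma~\ref{LM_boundary}\,\ref{IT_finite}. By \eqref{EQ_key} and Lemma~\ref{LM_spiral},
$$
 0\le U(0)\le m(\pi-\theta)\qquad\text{for every }\theta\in(0,\pi).
$$
Thus $U(0)=0$, and $U\equiv0$ by the minimum principle.

Suppose that \ref{IT_iso} holds, and take $\theta=\pi/2$. As $r\to0^+$, the point $\Phi(ir)$ tends either to a point of $\UH$ or, by Remark~\ref{RM_orth}, orthogonally to a point of $\R\cup\{\infty\}$. The limit $\infty$ is ruled out by Lemma~\ref{LM_boundary}\,\ref{IT_infty}, because $V(\Phi(ir))$ stays bounded by \eqref{EQ_key}. In the other cases $V(\Phi(ir))$ converges, by continuity or by Lemma~\ref{LM_boundary}\,\ref{IT_finite}. Hence $U(e^{2\pi ih(ir)})$ converges. By Lemma~\ref{LM_spiral}, $U$ is constant near the origin, and therefore in $\D$.

In both cases $g$ is a translation by Lemma~\ref{LM_U}. This completes the proof.\qed

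\section{Proof of Corollary \ref{CR_fix}}\label{S_corollary}

We have shown that $h\circ\Phi=h+c$ for some $c\in\C$. Let us check that the expansion of $V$ at $0$ remains valid when $S$ is not a half-plane. By \eqref{EQ_monotone}, formula \eqref{EQ_Herglotz} applies to $-\Im h'$. It yields a finite positive measure $\nu$ on $[-1,1]$ and a function $Q$, holomorphic in $\UH\cup\D$, such that $h'(z)=\int(z-x)^{-1}\di\nu(x)+Q(z)$. So $V(z)$ differs from $\int\arg(z-x)\di\nu(x)$ by a function continuous at $0$. By dominated convergence, $V(z)=a+m\arg z+o(1)$ as $z\to0$, where $a\in\R$ and $m:=\nu(\{0\})$.

Letting $z=re^{i\theta}\to0$ in the identity $\Im c=V(\Phi(z))-V(z)$, we obtain
$$
 -m\theta\le\Im c\le m(\pi-\theta)\qquad\text{for every }\theta\in(0,\pi).
$$
Hence $c$ is real, and $c\neq0$ because $\varphi\neq\id_\D$. If $c<0$, then $\psi_{-c}\circ\varphi=\id_\D$. In that case $\varphi=\psi_{-c}^{-1}$ is an automorphism fixing $\tau$ and $\sigma$, that is, a hyperbolic automorphism, contrary to the hypothesis. Thus $c>0$ and $\varphi=\psi_c$.\qed

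\end{document}
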